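\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Electric and magnetic Aharonov-Bohm effects in domains with changing topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Schr\"odinger equation in a moving domain whose time slices split, merge, and gain or lose holes. For a generic smooth domain we prove that the Dirichlet problem has a unique solution and a unitary propagator through all changes of topology, with the necessary exception of a component that is born from a point or shrinks to a point. This solution is the limit of the solutions with barriers of finite height. We then prove the combined electric and magnetic Aharonov-Bohm effect in such domains. If the first and the last slices are connected, the probability densities in an arbitrarily small fixed ball determine all electromagnetic fluxes modulo $2\pi$, including the fluxes through chambers that are sealed off for a time. When a passage opens inside the sealed part, the speed of its opening is varied in the measurements.
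\end{abstract}

\section{Introduction.}

Let $D\subset\R^n\times(0,T)$, $n\ge2$, be an open set with time slices $D_t$ and lateral boundary $S$. In the units $\hbar=2m=e=c=1$, consider the problem
\begin{equation}\label{1.1}
Lu\equiv i\frac{\partial u}{\partial t}-\big(-i\nabla-A(x,t)\big)^2u-V(x,t)u=0\quad\mbox{in } D,
\end{equation}
\begin{equation}\label{1.2}
u|_S=0,\qquad u(x,0)=u_0(x).
\end{equation}
If the electric and magnetic fields vanish in $D$, then the flux
\begin{equation}\label{1.3}
\alpha(\Gamma)=\int_\Gamma A\cdot dx-V\,dt
\end{equation}
through a closed curve $\Gamma\subset D$ depends only on the homology class of $\Gamma$. Aharonov and Bohm [AB] predicted that these fluxes, taken modulo $2\pi$, are observable. For the magnetic AB effect there is an extensive rigorous theory (see [BW], [E1] and the survey [E3]).

Much less is known about the electric AB effect. Weder [W] proved a high velocity version, in which the electric field is present in the accessible region but the electron is unlikely to meet it. Eskin [E2] observed that an exact electric effect requires slices that fall apart and later reconnect, and he gave examples with two chambers. In [E2, \S5] he also recovered fluxes from probability densities when all slices are connected. This work leaves three questions.

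\medskip
1. Does (\ref{1.1}), (\ref{1.2}) have a unique solution, with conserved total probability, across a change of topology? In [E2] the solution is assumed to exist.

2. Is this solution the limit of the solutions with walls of finite height?

3. Can all fluxes be determined when the slices are disconnected? As noted in [E2, Remark 5.1], the electric flux is not determined there even in the examples with two chambers.

\medskip
The usual theory of moving domains [E1], [DJ] needs diffeomorphic slices. Monotone families of domains were treated in [BBL]. The necks used in [DJT] become thin but do not close, and [SWX] discusses models in which boundary conditions are varied. Recent results on time-dependent potentials, such as [FLL] and [J], concern a fixed manifold. Limits of finite barriers were justified for a static solenoid in [MV], [OP]. The first question is a real one. A closing neck accelerates the particle to arbitrarily high energy, and the flat shutters proposed in [E2, \S4.1] do destroy probability (see Remark 3.1).

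In this paper we answer the three questions for generic smooth domains with any number of changes of topology. The main step is to show that no probability is captured by a closing neck. The problem is critical for the parabolic scaling, and we solve it with a multiplier of Morawetz type [M] that depends on the self-similar variable (cf. [BK] for such variables). To reach passages that open out of the observer's sight we continue the solution analytically in the speed of the motion. This step borrows from Nelson's continuation in the mass [N] and from Hegerfeldt's use of the positivity of energy [He].

The paper is organized as follows. In \S2 we describe the domains and state the results. In \S3 we prove that the evolution is unitary, and in \S4 we treat finite barriers. In \S5 we prove the electromagnetic AB effect.

\section{The electromagnetic AB effect}

\subsection{Class of domains}

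Let $\Phi\in C^\infty(\R^{n+1})$ be real and equal to a nonzero constant for large $|x|$. Set
$$
D=\{\Phi>0,\ 0<t<T\},\quad D_t=\{x:\Phi(x,t)>0\},\quad S=\{\Phi=0,\ 0\le t\le T\}.
$$
Both bounded and exterior domains are allowed. The symbol $\nabla$ always refers to $x$. A point of $S$ where $\nabla\Phi=0$ is called critical, and its $t$-coordinate is a critical time. The topology of $D_t$ can change only at critical times. We make two assumptions.

\medskip
(A) At every critical point $\Phi_t\ne0$ and the Hessian $\Phi_{xx}$ is nondegenerate. Different critical points have different times, and $0,T$ are not critical times.

(B) The Hessian $\Phi_{xx}$ is not negative definite at any critical point.

\medskip
Condition (A) says that $t$ is a Morse function on the smooth hypersurface $S$. It holds for generic $\Phi$. Condition (B) says that no component of $D_t$ is born from a point or shrinks to a point. Obstacles may appear, disappear, merge and split, and the same pieces of $D_t$ may be separated and joined any finite number of times.

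The potentials $A,V$ are real and smooth on $\R^n\times[0,T]$, with all derivatives bounded. Functions on $D_t$ are extended by zero to $\R^n$, and $\|\cdot\|$ is the norm of $L_2(\R^n)$. We call $u\in L_2(D)$ a solution of (\ref{1.1}), (\ref{1.2}) if
\begin{equation}\label{2.1}
\int_D u\,\overline{Lw}\,dxdt=i\int_{D_0}u_0\,\overline{w(x,0)}\,dx
\end{equation}
for every $w\in C_0^\infty(\R^n\times(-\infty,T))$ that vanishes on $S$.

\begin{theorem}\label{th1}
Assume (A) and (B). For every $u_0\in L_2(D_0)$ the problem (\ref{1.1}), (\ref{1.2}) has a unique solution. It belongs to $C([0,T],L_2(\R^n))$, and the maps $U(t,t'):u(t')\mapsto u(t)$ are unitary operators from $L_2(D_{t'})$ onto $L_2(D_t)$.
\end{theorem}

Condition (B) is necessary. A normalized state in a component that shrinks to a point has no limit in $L_2$, and a birth is the same event with time reversed.

Let $\beta\in C^\infty(\R)$, $\beta(r)=0$ for $r\ge0$ and $\beta(r)>0$ for $r<0$. The function $b=\beta(\Phi)$ is a barrier supported in the obstacles.

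\begin{theorem}\label{th2}
Assume (A) and (B). Let $u_\lambda$ solve (\ref{1.1}) in all of $\R^n\times(0,T)$, with $V$ replaced by $V+\lambda b$ and with $u_\lambda(0)=u_0\in L_2(D_0)$. Then $\|u_\lambda(t)-U(t,0)u_0\|\to0$ as $\lambda\to+\infty$, for every $t\in[0,T]$.
\end{theorem}

In particular, the limit does not depend on the fields inside the obstacles.

\subsection{Gauge equivalence and measurements}

Suppose now that the fields of $(A,V)$ and of $(A',V')$ vanish in $D$. Then
$$
\eta=(A'-A)\cdot dx-(V'-V)\,dt
$$
is a closed form in $D$. A gauge on an open subset of $D$ is a smooth function $g$ such that
\begin{equation}\label{2.2}
|g|=1,\qquad dg=i\eta g.
\end{equation}
It satisfies $L'(gu)=gLu$, where $L'$ is the operator with potentials $A',V'$. The potentials are gauge equivalent if there is a gauge on all of $D$. This holds if and only if $\alpha'(\Gamma)-\alpha(\Gamma)\in2\pi\Z$ for all closed curves $\Gamma\subset D$.

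Let $B$ be a ball, as small as we like, such that $\overline B\subset D_t$ for $0\le t\le T$, and let $\omega=B\times(0,T)$. We assume that the two pairs of potentials coincide in $\omega$, which can always be arranged by a gauge transformation. The observer places sources in $\omega$ and measures probability densities in $\omega$.

A critical point $(x_j,t_j)$ is called a junction if $\Phi_t>0$ there and $\Phi_{xx}$ has exactly one positive eigenvalue. At a junction a passage opens, which joins two components of the slice or creates a new loop. The junction is visible if, for $t$ slightly larger than $t_j$, the component of $D_t$ containing $x_j$ also contains $B$. Otherwise it is hidden. For each junction fix $t_j'>t_j$ so close to $t_j$ that $(t_j,t_j']$ contains no critical time, $t_j'<T$, and some ball $O_j$ near $x_j$ stays in this component for $t_j<t\le t_j'$, with $\overline{O_j}\subset D_{t_j}$.

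Let $k\ge0$ be the number of hidden junctions, and assign a number $\gamma_j>0$ to each of them. Put $\gamma(t)=\gamma_j$ on the corresponding interval $(t_j,t_j')$ and $\gamma(t)=1$ elsewhere. For $f\in L_2(\omega)$ let $u_f$ be the solution of
\begin{equation}\label{2.3}
i\frac{\partial u}{\partial t}-\gamma(t)(-i\nabla-A)^2u-Vu=f,\qquad u|_S=0,\qquad u|_{t=0}=0.
\end{equation}
It is given by Theorem \ref{th1} and the Duhamel form, applied on each interval where $\gamma$ is constant. After a change of the time variable, (\ref{2.3}) is the usual Schr\"odinger equation with the same fluxes, the $j$-th hidden passage being opened $\gamma_j$ times more slowly. Define $u_f'$ in the same way for $(A',V')$.

\begin{theorem}\label{th3}
Assume (A) and (B), and let $D_0$ and $D_T$ be connected. Suppose that
\begin{equation}\label{2.4}
|u_f|^2=|u_f'|^2\quad\mbox{in }\omega\quad\mbox{for all } f\in L_2(\omega).
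\end{equation}
If $k\geq1$, suppose that this holds for a set of $(\gamma_j)\in(0,\infty)^k$ of positive measure. Then $(A,V)$ and $(A',V')$ are gauge equivalent in $D$. Conversely, gauge equivalence implies (\ref{2.4}) for all $(\gamma_j)$.
\end{theorem}

If there are no hidden junctions, for instance if all slices are connected, then nothing is varied. We do not know whether the variation of $\gamma_j$ can be avoided when $k\ge1$.

\medskip
{\bf Example 2.1.} Let $n=2$, $a=(1,0)$, and $\Phi=c(t)-|x-a|^2|x+a|^2$, modified for large $|x|$ to a negative constant. Let $c(t)$ decrease from $2$ to $1/2$ and then increase back to $2$, crossing $1$ transversally. The slice is an oval that splits into two lobes and reconnects. Let $A=0$, and let $V=V_\pm(t)$ in the two lobes, where $V_\pm$ are supported in the time interval of separation. Take $B$ to be a small ball centered at $a$. The only junction is visible, so the densities in $B$ determine the electric flux $\int(V_+-V_-)\,dt$ modulo $2\pi$, including its sign.

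\section{The proof of the conservation of probability}

\subsection{Regular intervals}

A closed time interval without critical times is called regular. On such an interval there is a smooth vector field $Y(x,t)$, compactly supported in $x$, such that
\begin{equation}\label{3.1}
\Phi_t+Y\cdot\nabla\Phi=0\quad\mbox{near } S.
\end{equation}
Its flow identifies the slices. If we include the square root of the Jacobian in the unknown, (\ref{1.1}) becomes a Schr\"odinger equation with a self-adjoint elliptic operator, whose coefficients are smooth and whose domain $H^2\cap H^1_0$ is fixed. Hence on regular intervals there is a unitary propagator $U(t,t')$, and the Duhamel formula holds (see [E1, Lemma 2.1], [DJ]).

Data in $C_0^\infty(D_{t'})$ satisfy all compatibility conditions. They give solutions that are smooth up to the boundary, with all derivatives in $L_2$ (see [K]). We call these smooth solutions. Multiplying them by functions of $t$ and cutting them off for large $|x|$, we obtain test functions for (\ref{2.1}). It follows that every solution in the sense of (\ref{2.1}) is given by $U$ on regular intervals.

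If a fixed $w\in C_0^\infty(\R^n)$ is supported in $D_t$ for all $t$ in a regular interval, then the Duhamel formula gives, on this interval,
\begin{equation}\label{3.2}
\|U(t,t')w-w\|\le C_w|t-t'|,
\end{equation}
where $C_w$ depends only on $w,A,V$.

\subsection{An identity for smooth solutions}

Let $u$ be a smooth solution with $\|u\|=1$. Write
$$
P=-i\nabla-A,\qquad \rho=|u|^2,\qquad J=\Re(\overline uPu),\qquad E(t)=\|Pu\|^2.
$$
The exterior normal to $\partial D_t$ is $\nu=-\nabla\Phi/|\nabla\Phi|$, and the normal velocity of the boundary is $v=\Phi_t/|\nabla\Phi|$.

\begin{lemma}\label{lm1}
Let $a(t)$, $\psi(x,t)$ and the vector field $X(x,t)$ be real and smooth, with bounded derivatives. Then $F=aE+\int(X\cdot J+\psi\rho)\,dx$ satisfies
\begin{equation}\label{3.3}
F'=\int_{D_t} I\,dx-\int_{\partial D_t}(av+X\cdot\nu)|\partial_\nu u|^2\,d\sigma+r,
\end{equation}
where $|r|\le C(|a|+\sup_x|X|)(1+\sqrt E)$, the constant $C$ depends only on $A,V$, and
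$$
I=a'|Pu|^2+2\sum_{l,m}\partial_lX_m\Re(P_lu\,\overline{P_mu})+(X_t+2\nabla\psi)\cdot J+\Big(\psi_t-\frac12\Delta\dv X\Big)\rho.
$$
\end{lemma}

{\bf Proof:} Put $\mathcal E=-A_t-\nabla V$ and $\mathcal B_{ml}=\partial_mA_l-\partial_lA_m$. The local conservation laws are $\rho_t+2\dv J=0$ and
\begin{equation}\label{3.4}
\partial_tJ_m+\sum_l\partial_l\Big(2\Re(P_lu\,\overline{P_mu})-\frac12\partial_l\partial_m\rho\Big)=\rho\,\mathcal E_m+2\sum_l\mathcal B_{ml}J_l.
\end{equation}
On $\partial D_t$ the functions $\rho,\nabla\rho,J$ vanish, and the expression in large parentheses equals $\nu_l\nu_m|\partial_\nu u|^2$. Moreover, $u_t=-v\partial_\nu u$ on $\partial D_t$, and therefore
\begin{equation}\label{3.5}
E'=-\int_{\partial D_t}v|\partial_\nu u|^2\,d\sigma+2\int\mathcal E\cdot J\,dx.
\end{equation}
Multiply the conservation laws by $\psi$ and $X_m$, integrate by parts, and add $a$ times (\ref{3.5}). The terms containing $\mathcal E$ and $\mathcal B$ form $r$. \qed

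\subsection{The main estimate}

Move a critical point to the origin of $\R^{n+1}$ and put $s=-t$. Thus $s>0$ is the time left before the topology changes.

\begin{lemma}\label{lm2}
There is $\delta>0$ such that every smooth solution on $-\delta\le t<0$ with $\|u\|=1$ satisfies, for all $M>0$,
\begin{equation}\label{3.6}
\sup_{-\delta\le t<0}sE(t)<\infty,\qquad \int_{-\delta}^0\frac1s\int_{|x|<M\sqrt s}\rho\,dx\,dt<\infty.
\end{equation}
\end{lemma}

{\bf Proof:} Suppose first that $\Phi_t(0,0)>0$. Then $v>0$ near the origin. Use Lemma \ref{lm1} with $a=1$, $\psi=0$ and $X=-K\nabla\Phi$. For large $K$ we have $v+K|\nabla\Phi|\ge0$ on the whole boundary. Hence $F'\le C(1+E)$, and $E$ is bounded by the Gronwall inequality. So $u$ is bounded in some $L_p$ with $p>2$, and (\ref{3.6}) follows from the H\"older inequality.

Suppose now that $\Phi_t(0,0)<0$. Near the origin $D=\{t<q(x)\}$, where
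$$
q(x)=Q_+(x_+)-Q_-(x_-)+O(|x|^3).
$$
Here $x=x_++x_-$ is an orthogonal decomposition, and $Q_\pm$ are positive definite forms on the corresponding subspaces. By (B) the subspace of the $x_+$ is not trivial. Let $P_+$ be the component of $P$ in this subspace.

\medskip
{\it Step 1. The multiplier.} Fix smooth positive functions $\chi,\kappa$ on $[0,\infty)$ such that
$$
\chi=1\ \mbox{ on } [0,1],\qquad \chi'<0\ \mbox{ on }(1,\infty),\qquad \chi=z^{-3}\ \mbox{ for } z\ge2,
$$
$$
\kappa=1\ \mbox{ on } [0,2],\qquad \kappa=z^{-2}\ \mbox{ for } z\ge3.
$$
Let $z=|x|/(R\sqrt s)$, where $R\geq1$, and put
$$
X^{(1)}=\frac12\chi(z)x,\qquad X^{(2)}=-\mu\kappa(z)x_+,\qquad \psi=\frac{R^2}8\int_z^\infty y^2|\chi'(y)|\,dy.
$$
We shall apply Lemma \ref{lm1} with this $\psi$ and with
\begin{equation}\label{3.7}
a=s,\qquad X=(1+s^{1/4})X^{(1)}+X^{(2)}-Ks\nabla\Phi.
\end{equation}
The small constant $\mu>0$ is chosen first, then the large constants $R$ and $K$, and finally $\delta$.

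\medskip
{\it Step 2. The interior terms.} Let $I_0$ be the integrand $I$ for $a=s$, the above $\psi$, and the field $X^{(1)}+X^{(2)}$. Put $\hat x=x/|x|$. Since $z_t=z/(2s)$, we have
$$
2\nabla X^{(1)}=\chi\,{\rm Id}+z\chi'\,\hat x\otimes\hat x,\qquad
X^{(1)}_t=2\nabla\psi=z\chi'\frac{x}{4s},\qquad \psi_t=z\chi'\frac{|x|^2}{16s^2}.
$$
Therefore the contribution of $a$, $\psi$ and $X^{(1)}$ to $I_0$ equals $-\mathcal D-\frac12\rho\,\Delta\dv X^{(1)}$, where
\begin{equation}\label{3.8}
\mathcal D=(1-\chi)|Pu|^2+z|\chi'|\,\Big|\hat x\cdot Pu+\frac{|x|}{4s}u\Big|^2.
\end{equation}
Let $m(z)=\min(1-\chi,z|\chi'|)$. This function is positive for $z>1$, and $z^2m=3/z$ for $z\ge2$. The inequality $|\xi|^2+|\xi+\xi'|^2\ge|\xi'|^2/2$ gives
\begin{equation}\label{3.9}
\mathcal D\ge\frac12(1-\chi)|Pu|^2+\frac{R^2z^2m(z)}{64s}\,\rho.
\end{equation}
Also $\frac12|\Delta\dv X^{(1)}|=\ell(z)/(R^2s)$, where $\ell$ is continuous, independent of $R$, zero on $[0,1]$, and $O(z^{-5})$ at infinity.

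For $z<2$ the contribution of $X^{(2)}$ is exactly $-2\mu|P_+u|^2$. For $z\ge2$ we have, with $C$ independent of $R$,
$$
|\nabla X^{(2)}|\le C\mu,\qquad |X^{(2)}_t|\le\frac{C\mu R}{z\sqrt s},\qquad |\Delta\dv X^{(2)}|\le\frac{C\mu}{R^2z^4s}.
$$
So in this region its contribution is at most $C\mu\big(|Pu|^2+R^2\rho/(z^2s)\big)$. By (\ref{3.9}) we can fix $\mu$, independently of $R$, so that this is at most $\mathcal D/2$. Hence
\begin{equation}\label{3.10}
\int I_0\,dx\le-2\mu\int_{z<2}|P_+u|^2dx-\frac1s\int\Big(\frac{R^2z^2m}{128}-\frac{\ell}{R^2}\Big)\rho\,dx.
\end{equation}

Multiply $|u|$ by a function of $z$ that equals $1$ for $z\le3/2$ and $0$ for $z\ge2$. Apply the one-dimensional Poincar\'e inequality to the product, in a direction of the subspace of the $x_+$. Since $|\nabla_+|u||\le|P_+u|$, we get
\begin{equation}\label{3.11}
2\mu\int_{z<2}|P_+u|^2dx\ge\frac{c_1}{R^2s}\int_{z<3/2}\rho\,dx-\frac{C}{R^2s}\int_{3/2<z<2}\rho\,dx,
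\end{equation}
where $c_1>0$ and $C$ do not depend on $R$. Choose $z_0\in(1,3/2)$ such that $\ell\le c_1/2$ on $[0,z_0]$. For $z\ge z_0$ we have $z^2m\ge c_2/z$ and $\ell\le C/z$, with $c_2>0$. Thus for all large $R$, (\ref{3.10}) and (\ref{3.11}) give
\begin{equation}\label{3.12}
\int I_0\,dx\le-\frac{c}{s}\int\frac{\rho}{1+z}\,dx,\qquad c=c(R)>0.
\end{equation}

\medskip
{\it Step 3. The boundary term.} We claim that $sv+X\cdot\nu\ge0$ on $\partial D_t$. Consider first the points with $|x|\le r_0$, where $r_0$ is small. There
$$
q=-s,\qquad \nu=-\frac{\nabla q}{|\nabla q|},\qquad v=-\frac1{|\nabla q|},
$$
so we must show that $s+X\cdot\nabla q\le0$. The last term in (\ref{3.7}) has the right sign. At these points
$$
x\cdot\nabla q=-2s+O(|x|^3),\qquad x_+\cdot\nabla q=2Q_++O(|x|^3).
$$
Since $\chi\le C\kappa$, it follows that
\begin{equation}\label{3.13}
s+X\cdot\nabla q\le s-(1+s^{1/4})\chi s-2\mu\kappa Q_++C\kappa|x|^3,
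\end{equation}
with $C$ independent of $R$.

If $z\le1$, the right side is at most $-s^{5/4}+CR^3s^{3/2}$, which is negative for small $s$. Let $z\ge1$. On the boundary $2Q_+=Q_++Q_--s+O(|x|^3)$, and $s\le|x|^2/R^2$. Hence $2Q_+\ge c_0|x|^2$ for a fixed $c_0>0$, if $r_0$ is small and $R$ is large. Decreasing $r_0$, we bound the right side of (\ref{3.13}) by
$$
s-\frac12\mu c_0\kappa|x|^2=s\Big(1-\frac12\mu c_0R^2z^2\kappa(z)\Big).
$$
This is negative for large $R$, because $z^2\kappa(z)$ is bounded below for $z\ge1$. We now fix $R$.

At the boundary points with $|x|\ge r_0$ we have, for small $s$,
$$
|v|\le C,\qquad |\nabla\Phi|\ge c>0,\qquad |X^{(1)}|+|X^{(2)}|\le Cs.
$$
So the claim holds there when $K$ is large.

\medskip
{\it Step 4. The remaining terms.} Everywhere in $\R^n$,
$$
|X^{(1)}|+|X^{(2)}|\le C\sqrt s,\qquad |\nabla X^{(1)}|+\sqrt s\,|X^{(1)}_t|+s|\Delta\dv X^{(1)}|\le C.
$$
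Therefore the contributions of $s^{1/4}X^{(1)}$ and $Ks\nabla\Phi$ to $\int I\,dx$, and the remainder $r$, are all $O\big(s^{-3/4}(1+sE)\big)$. Since $|\int X\cdot J\,dx|\le C\sqrt{sE}$ and $\psi$ is bounded, there is $C_0$ such that $F+C_0$ is comparable with $1+sE$. By (\ref{3.3}), (\ref{3.12}) and Step 3,
$$
F'+\frac cs\int\frac{\rho}{1+z}\,dx\le Cs^{-3/4}(F+C_0).
$$
The function $s^{-3/4}$ is integrable at $0$. The Gronwall inequality now gives both parts of (\ref{3.6}). \qed

\subsection{The passage through a critical time}

We keep the notation of Lemma \ref{lm2}, and we show that $u(t)$ converges in $L_2$ as $t\uparrow0$. Let $\theta_r(x)=\theta(x/r)$, where $\theta$ is smooth, $0\le\theta\le1$, $\theta=0$ for $|x|\le1$ and $\theta=1$ for $|x|\ge2$.

First, no probability concentrates at the origin. By the continuity equation and the first part of (\ref{3.6}),
$$
\Big|\frac d{dt}\int(1-\theta_r)\rho\,dx\Big|\le\frac{C}{r\sqrt s}.
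$$
Take $r=M\sqrt{s_1}$. For $-s_1<t<0$ we obtain
\begin{equation}\label{3.14}
\|(1-\theta_r)u(t)\|^2\le\int_{|x|<2M\sqrt{s_1}}\rho(x,-s_1)\,dx+\frac CM.
\end{equation}
By the second part of (\ref{3.6}), the integral on the right tends to zero along a sequence $s_1\to0$. So (\ref{3.14}) is as small as we like if we choose $M$ large and then choose $s_1$.

Second, $\theta_ru(t)$ converges for each fixed $r$. Let $0\le\zeta\in C_0^\infty(\{|x|<r\})$, $\zeta(0)>0$. Apply the Sard theorem to $\Phi(x,0)/\zeta(x)$ on the set $\{\zeta>0\}$. It gives $\e>0$ such that $t=0$ is not a critical time for $\Phi+\e\zeta$. The domain $\{\Phi+\e\zeta>0\}$ agrees with $D$ for $|x|\ge r$, and in it $\theta_ru$ solves a Dirichlet problem with
$$
\|L(\theta_ru)\|\le C_r(1+\sqrt E)\le C_r's^{-1/2}.
$$
This bound is integrable in $t$. The Duhamel formula in the modified domain shows that $\theta_ru(t)$ converges as $t\uparrow0$.

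Together these two facts show that $u(t)$ converges in $L_2$. Smooth solutions are dense, so
$$
W\varphi=\lim_{t\uparrow0}U(t,-\delta)\varphi
$$
exists for all $\varphi\in L_2(D_{-\delta})$. The set $\{\Phi(\cdot,0)=0\}$ has measure zero, so $W$ is an isometry into $L_2(D_0)$. It is onto. Indeed, if $w\in C_0^\infty(D_0)$, then by (\ref{3.2}) the functions $U(-\delta,t)w$ converge to some $\varphi$ as $t\uparrow0$, and
$$
\|U(t,-\delta)\varphi-w\|=\|\varphi-U(-\delta,t)w\|\to0.
$$

The function $\overline{u(x,-t)}$ solves a problem of the same kind, and (A), (B) are invariant under the reversal of time. Hence the limit as $t\downarrow0$ also exists and is unitary. Composing these operators at the finitely many critical times, we obtain a unitary propagator on $[0,T]$ with continuous trajectories.

For a test function $w$, the identity $\frac d{dt}\int u\overline w\,dx=i\int u\overline{Lw}\,dx$ holds on regular intervals, and $\int u\overline w\,dx$ is continuous. So the trajectories satisfy (\ref{2.1}). Conversely, any solution of (\ref{2.1}) is given by $U$ on regular intervals. Its one-sided limits at a critical time coincide, as we see by taking $w\in C_0^\infty(D)$. This proves the uniqueness and completes the proof of Theorem \ref{th1}. \qed

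\medskip
{\bf Remark 3.1.} The nondegeneracy in (A) cannot be omitted. Let $n=2$, $A=V=0$, and suppose that $D_t$ contains a channel $|x_1|<d(t)$, $|x_2|<a$, with walls $x_1=\pm d(t)$, where $d(t)\to0$ as $t\uparrow0$. The choice $d=\sqrt{-t}$ corresponds to a smooth $S$ with degenerate critical points, and $d=-t$ corresponds to the shutters of [E2, \S4.1].

Let $w_1(x_1,t)$ be a normalized smooth solution of the one-dimensional Dirichlet problem in $|x_1|<d(t)$, and let $h\in C_0^\infty(-a,a)$, $\|h\|=1$. Then $w=h(x_2)w_1$ satisfies $\|Lw\|=\|h''\|$. The solution with the data $w(-\delta)$ therefore stays within $\delta\|h''\|$ of $w$. For small $\delta$ almost all of its probability is crushed in the channel, and it has no limit in $L_2$.

\section{Barriers of finite height}

We prove Theorem \ref{th2}. Consider first a regular interval and normalized data in $C_0^\infty$ of its first slice. Let $Y$ be the field in (\ref{3.1}). The function $b_t+Y\cdot\nabla b$ vanishes near $S$ and in $D$, and $b$ is bounded below on the rest of the strip. Hence
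\begin{equation}\label{4.1}
|b_t+Y\cdot\nabla b|\le Cb.
\end{equation}
Define $E,\rho,J$ for $u_\lambda$ and put
$$
F=E+\lambda\int b\rho\,dx-\int Y\cdot J\,dx.
$$
Use (\ref{3.4}) and (\ref{3.5}) in $\R^n$, with $\mathcal E$ replaced by $\mathcal E-\lambda\nabla b$. We get, uniformly in $\lambda$,
$$
F'=\lambda\int(b_t+Y\cdot\nabla b)\rho\,dx+O(1+E).
$$
By (\ref{4.1}) and the Gronwall inequality, $E+\lambda\int b\rho\,dx$ is bounded independently of $\lambda$.

Any weak limit $u$ of the $u_\lambda$ therefore belongs to $H^1$ in $x$ and vanishes outside $D$. Let $w$ be a test function vanishing on $S$. Its restriction to $D$, extended by zero, is Lipschitz and is annihilated by $b$. Test the equation for $u_\lambda$ with it, pass to the limit, and integrate by parts. We find that $u$ satisfies (\ref{2.1}) on our interval, so $u$ is given by $U$.

The equation also gives $\int u_\lambda(t)\overline w\,dx\to\int u(t)\overline w\,dx$ for each $t$ and each $w\in C_0^\infty(D_t)$. Since $\|u_\lambda(t)\|=\|u(t)\|$, the convergence is strong. By unitarity it extends to all $L_2$ data. Consequently, for the solutions in Theorem \ref{th2}, the quantity
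$$
d(t)=\limsup_{\lambda\to\infty}\|u_\lambda(t)-U(t,0)u_0\|
$$
does not increase on regular intervals.

Let $t_c$ be a critical time and let $\e>0$. By Theorem \ref{th1} there are $w\in C_0^\infty(D_{t_c})$ and $\delta>0$ such that $\|U(t,0)u_0-w\|<\e$ for $|t-t_c|\le\delta$. For small $\delta$ the barrier vanishes on the support of $w$ at these times. So (\ref{3.2}) holds there for the propagator with the barrier, with a constant independent of $\lambda$. Decreasing $\delta$ we get
$$
d(t)\le d(t_c-\delta)+3\e\qquad\mbox{for } |t-t_c|\le\delta.
$$
Since $d(0)=0$ and $\e$ is arbitrary, induction on the critical times gives $d=0$. \qed

\section{The proof of the electromagnetic AB effect}

\subsection{Preliminaries}

In this section $L,L'$ denote the operators in (\ref{2.3}), and $U,U'$ denote their propagators. A chamber is a component of the part of $D$ between two consecutive critical times, with $0$ and $T$ counted among them. It is diffeomorphic to the product of a connected slice and an interval.

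Since $\eta$ is closed, gauges exist locally, are locally unique up to a constant factor, and can be continued along paths. A gauge extends to a whole chamber if its continuation along every loop in one slice is trivial. On a regular interval a gauge is smooth up to the boundary and intertwines $U$ and $U'$. By Theorem \ref{th1} it also intertwines them up to and across critical times. If the potentials are gauge equivalent, the gauge is constant on $\omega$, so we may take it equal to $1$ there. Then $u_f'=gu_f$, which proves the converse part of Theorem \ref{th3}.

The fields vanish, so where $\gamma$ is constant the operators $L,L'$ are locally gauge equivalent to operators with constant coefficients. Their only characteristic planes are $t={\rm const}$. We use the Holmgren theorem in the following form (see [H, Theorem 8.6.8]). Let $O_1\subset O_2$ be balls and let $\mathcal I$ be an open interval. A distribution solution in $O_2\times\mathcal I$ that vanishes in $O_1\times\mathcal I$ vanishes in $O_2\times\mathcal I$. By chains of balls, vanishing spreads along the components of the slices.

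Fix $\e>0$ smaller than $T$ and than all critical times, and let $\mathcal S=L_2(B\times(0,\e))$.

\begin{lemma}\label{lm3}
Let $\e<t_*<T$. The states $u_f(t_*)$, $f\in\mathcal S$, are dense in $L_2(D_{t_*})$. If $U(t,t_*)\varphi=0$ in $B\times(t_*,T)$, then $\varphi=0$. The same holds for $L'$.
\end{lemma}

{\bf Proof:} If $\varphi$ is orthogonal to these states, then by the Duhamel formula $U(t,t_*)\varphi=0$ in $B\times(0,\e)$. The slices $D_t$, $t<\e$, are connected, so $U(t,t_*)\varphi=0$ in $D_t$. By unitarity $\varphi=0$. The second statement follows in the same way, using the connected slices near $t=T$. \qed

\medskip
Suppose that (\ref{2.4}) holds for some choice of $(\gamma_j)$. By polarization, $u_f\overline{u_h}=u_f'\overline{u_h'}$ in $\omega$ for all $f,h\in L_2(\omega)$. Take $h=Lw=L'w$ with $w\in C_0^\infty(\omega)$. Then $u_h=u_h'=w$, and so
\begin{equation}\label{5.1}
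u_f=u_f'\quad\mbox{in }\omega.
\end{equation}

\begin{lemma}\label{lm4}
Let the slices of a chamber $C$ contain $B$. Let $C_{t_*}$ be one of them, with $t_*>\e$ and $\gamma=1$ near $t_*$. Then there is a gauge $g_C$ on $C$, equal to $1$ on $C\cap\omega$, such that $u_f'=g_Cu_f$ on $C_{t_*}$ for all $f\in\mathcal S$.
\end{lemma}

{\bf Proof:} Continue the gauge $g=1$ from $B$ along a path in $C_{t_*}$. Cover the path by a chain of balls whose products with a short interval around $t_*$ lie in $C$. In each product $L'(u_f'-gu_f)=0$. By (\ref{5.1}) and the Holmgren theorem, $u_f'=gu_f$ in each of them.

If the path is closed, $g$ returns multiplied by a constant $c$, and $(c-1)u_f(t_*)=0$ near the initial point. Lemma \ref{lm3} gives $c=1$. Thus $g$ extends to $C$, and the identity holds on $C_{t_*}$. \qed

\subsection{The induction}

We construct a gauge $g$ on $D\cap\{t<\tau\}$, equal to $1$ on $\omega$, increasing $\tau$ step by step. Up to the first critical time such a gauge is given by Lemma \ref{lm4}. Suppose that $g$ has been constructed for $t<t_j$, where $(x_j,t_j)$ is a critical point. By (\ref{2.2}) it has a smooth limit on $D_{t_j}$, and for all values of the parameters
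\begin{equation}\label{5.2}
u_f'(t_j)=g\,u_f(t_j).
\end{equation}
We must extend $g$ up to the next critical time.

We use Morse theory for manifolds with boundary [Br]. When $\tau$ passes $t_j$, the homotopy type of $D\cap\{t<\tau\}$ does not change if $\Phi_t(x_j,t_j)<0$. If $\Phi_t(x_j,t_j)>0$, a cell is attached whose dimension is the number of positive eigenvalues of $\Phi_{xx}$. By (B) this dimension is at least $1$, and it equals $1$ only at a junction. Thus, except at a junction, the inclusion of the smaller set in the larger one is bijective on components and surjective on fundamental groups. Then $g$ extends.

Let $(x_j,t_j)$ be a junction, and let $C$ be the chamber that begins there and contains $(x_j,t)$ for $t$ slightly larger than $t_j$. The other chambers that begin at time $t_j$ are regular continuations of earlier ones, and $g$ extends to them. We shall show that there is a gauge $g_C$ on $C$ such that
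\begin{equation}\label{5.3}
U'(t_j',t_j)(g\varphi)=g_C\,U(t_j',t_j)\varphi\quad\mbox{on } C_{t_j'}\quad\mbox{for all }\varphi\in L_2(D_{t_j}).
\end{equation}

This suffices. Indeed, the evolution in $C$ is independent of the other chambers, and $g_C$ intertwines $U$ and $U'$ in $C$. So (\ref{5.3}) holds with $t_j'$ replaced by any $t\in(t_j,t_j']$. Let $t\downarrow t_j$. By Theorem \ref{th1}, $g\varphi=g_C\varphi$ on the part of $D_{t_j}$ adjacent to $C$, for all $\varphi$. Hence $g$ and $g_C$ agree there, and together they form a smooth gauge. It equals $1$ on $\omega$, because $\eta=0$ in $\omega$.

If the junction is visible, (\ref{5.3}) follows from Lemma \ref{lm4}, (\ref{5.2}) and the density in Lemma \ref{lm3}.

\subsection{Hidden junctions}

Let the junction be hidden. By the Fubini theorem we can fix the other parameters so that (\ref{2.4}) holds for all $\gamma_j$ in a set $Z\subset(0,\infty)$ of positive measure. We write $\gamma$ for $\gamma_j$, and $U_\gamma,U_\gamma'$ for the propagators from $t_j$ to $t_j'$.

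\begin{lemma}\label{lm5}
The operators $U_\gamma$ extend to contractions that are holomorphic in $\Im\gamma<0$ and strongly continuous up to the half-line $\gamma>0$. For $\Im\gamma<0$, the function $U_\gamma\varphi$ is real-analytic in $x$ in any local gauge in which the potentials vanish. For $\varphi\in C_0^\infty(O_j)$,
\begin{equation}\label{5.4}
U_\gamma\varphi=\exp\Big(-i\int_{t_j}^{t_j'}V\,dt\Big)\varphi+O(|\gamma|)\quad\mbox{in } L_2.
\end{equation}
The same holds for $U'_\gamma$.
\end{lemma}

{\bf Proof:} Consider $iu_t=\gamma P^2u+Vu$ on a regular interval $[t',t_j']$, where $t'>t_j$. For $\Im\gamma<0$ the change of variables of subsection 3.1 turns it into a coercive parabolic problem. This problem is an isomorphism between the standard energy spaces [LM, Chapter 3], and it depends affinely on $\gamma$. So its propagator $U_\gamma(t_j',t')$ is holomorphic. It is a contraction, since $\frac d{dt}\|u\|^2=2\Im\gamma\,\|Pu\|^2$.

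If $u_{\gamma_0}$ is a smooth solution with $\gamma_0>0$, and $u_\gamma$ has the same data, then the Duhamel formula gives
$$
\|u_\gamma-u_{\gamma_0}\|\le|\gamma-\gamma_0|\int\|P^2u_{\gamma_0}\|\,dt.
$$
This proves the strong continuity on $[t',t_j']$. For $\varphi\in C_0^\infty(D_{t_j})$, the function $U_\gamma(t_j',t')\varphi$ is Lipschitz in $t'$ near $t_j$, with constant $C_\varphi(1+|\gamma|)$, as in (\ref{3.2}). So it converges as $t'\downarrow t_j$, uniformly on bounded sets of $\gamma$. For $\gamma>0$ the limit is $U_\gamma\varphi$ by Theorem \ref{th1}. By density the first statement follows.

For $\Im\gamma<0$ the solution can be continued slightly beyond $t_j'$. In a local gauge it satisfies $u_t=i\gamma\Delta u$ with $\Re(i\gamma)>0$, and solutions of this heat equation are analytic in $x$. Finally, the function $\exp(-i\int_{t_j}^tV\,dt)\varphi$ solves the equation up to an error $O(|\gamma|)$, which gives (\ref{5.4}). \qed

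\medskip
For $\varphi\in L_2(D_{t_j'})$ let $\mathcal O\varphi$ be the restriction of $U(t,t_j')\varphi$ to $B\times(t_j',T)$, and define $\mathcal O'$ in the same way. These operators do not depend on $\gamma$. Neither do the states $u_f(t_j)$, $f\in\mathcal S$, and they are dense. Hence (\ref{5.1}) and (\ref{5.2}) give
$$
\mathcal O'U_\gamma'g=\mathcal OU_\gamma\qquad\mbox{for }\gamma\in Z.
$$
By Lemma \ref{lm3}, $\mathcal O'$ is injective. Therefore the unitary operator $G=U_\gamma'gU_\gamma^{-1}$ is the same for all $\gamma\in Z$, and
\begin{equation}\label{5.5}
U_\gamma'(g\varphi)=GU_\gamma\varphi\qquad\mbox{for all }\varphi\in L_2(D_{t_j}).
\end{equation}
By the theorem of F. and M. Riesz, a bounded holomorphic function in a half-plane is zero if its boundary values vanish on a set of positive measure. By Lemma \ref{lm5}, (\ref{5.5}) thus holds for all $\Im\gamma<0$ and all $\gamma>0$.

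Take $\varphi\in C_0^\infty(O_j)$ in (\ref{5.5}) and let $\gamma\to0$. By (\ref{5.4}), $G$ acts on $L_2(O_j)$ as the multiplication by
$$
g_0=g(x,t_j)\exp\Big(-i\int_{t_j}^{t_j'}(V'-V)\,dt\Big).
$$
This function is the continuation of the gauge $g$ along the vertical segments over $O_j$. Since $G$ is unitary and maps $L_2(O_j)$ onto itself, it also preserves the orthogonal complement. So (\ref{5.5}) gives
\begin{equation}\label{5.6}
U_\gamma'(g\varphi)=g_0\,U_\gamma\varphi\quad\mbox{on } O_j\quad\mbox{for all }\varphi\in L_2(D_{t_j}).
\end{equation}

Let $\Im\gamma<0$. By the analyticity in $x$, (\ref{5.6}) persists when $g_0$ is continued along any path in $C_{t_j'}$. After a loop, $g_0$ returns multiplied by a constant $c$, and $(c-1)U_\gamma\varphi=0$ on $O_j$ for all $\gamma$ and $\varphi$. By (\ref{5.4}) we get $c=1$. Hence $g_0$ extends to a gauge $g_C$ on $C$, and (\ref{5.6}) holds on all of $C_{t_j'}$ with $g_C$ in place of $g_0$. Letting $\gamma$ tend to the positive axis, we obtain (\ref{5.3}).

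After finitely many steps the gauge $g$ is defined on all of $D$. This proves Theorem \ref{th3}. \qed

\begin{thebibliography}{BBL}

\bibitem[AB]{AB} Y. Aharonov, D. Bohm, Significance of electromagnetic potentials in the quantum theory, Phys. Rev. 115 (1959), 485--491.

\bibitem[BW]{BW} M. Ballesteros, R. Weder, The Aharonov-Bohm effect and Tonomura et al. experiments: rigorous results, J. Math. Phys. 50 (2009), 122108.

\bibitem[BBL]{BBL} M. L. Bernardi, G. Bonfanti, F. Luterotti, Abstract Schr\"odinger-type differential equations with variable domain, J. Math. Anal. Appl. 211 (1997), 84--105.

\bibitem[BK]{BK} M. V. Berry, G. Klein, Newtonian trajectories and quantum waves in expanding force fields, J. Phys. A 17 (1984), 1805--1815.

\bibitem[Br]{Br} D. Braess, Morse-Theorie f\"ur berandete Mannigfaltigkeiten, Math. Ann. 208 (1974), 133--148.

\bibitem[DJ]{DJ} A. Duca, R. Joly, Schr\"odinger equation in moving domains, Ann. Henri Poincar\'e 22 (2021), 2029--2063.

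\bibitem[DJT]{DJT} A. Duca, R. Joly, D. Turaev, Control of the Schr\"odinger equation by slow deformations of the domain, Ann. Inst. H. Poincar\'e C 41 (2024).

\bibitem[E1]{E1} G. Eskin, Inverse problems for the Schr\"odinger equations with time-dependent electromagnetic potentials and the Aharonov-Bohm effect, J. Math. Phys. 49 (2008), 022105.

\bibitem[E2]{E2} G. Eskin, Remarks on magnetic and electric Aharonov-Bohm effects, arXiv preprint (2010).

\bibitem[E3]{E3} G. Eskin, Aharonov-Bohm effect revisited, Rev. Math. Phys. 27 (2015), 1530001.

\bibitem[FLL]{FLL} S. Filippas, C. Laurent, M. L\'eautaud, Unique continuation for Schr\"odinger operators with partially Gevrey coefficients, arXiv:2401.14820.

\bibitem[He]{He} G. C. Hegerfeldt, Instantaneous spreading and Einstein causality in quantum theory, Ann. Phys. (Leipzig) 7 (1998), 716--725.

\bibitem[H]{H} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, Springer, 1983.

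\bibitem[J]{J} Q. Jia, Determining potentials from the scattering map of the time-dependent Schr\"odinger equation, arXiv:2606.26581.

\bibitem[K]{K} T. Kato, Abstract Differential Equations and Nonlinear Mixed Problems, Lezioni Fermiane, Pisa, 1985.

\bibitem[LM]{LM} J.-L. Lions, E. Magenes, Non-Homogeneous Boundary Value Problems and Applications I, Springer, 1972.

\bibitem[MV]{MV} C. Magni, F. Valz-Gris, Can elementary quantum mechanics explain the Aharonov-Bohm effect?, J. Math. Phys. 36 (1995), 177--186.

\bibitem[M]{M} C. S. Morawetz, Time decay for the nonlinear Klein-Gordon equation, Proc. Roy. Soc. A 306 (1968), 291--296.

\bibitem[N]{N} E. Nelson, Feynman integrals and the Schr\"odinger equation, J. Math. Phys. 5 (1964), 332--343.

\bibitem[OP]{OP} C. R. de Oliveira, M. Pereira, Mathematical justification of the Aharonov-Bohm Hamiltonian, J. Stat. Phys. 133 (2008), 1175--1184.

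\bibitem[SWX]{SWX} A. D. Shapere, F. Wilczek, Z. Xiong, Models of topology change, arXiv:1210.3545.

\bibitem[W]{W} R. Weder, The electric Aharonov-Bohm effect, J. Math. Phys. 52 (2011), 052109.

\end{thebibliography}

\end{document}
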